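\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\frakv}{\mathfrak{v}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ME}{\operatorname{M}_\kappa^{\partial\mathrm{Eis}}}
\newcommand{\oL}{\overline{L}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
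\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Additive Lift of Singular Weight]{Kernel and Cokernel of the Additive Lift of Singular Weight for Arbitrary Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The additive Borcherds lift sends invariants of the Weil representation to orthogonal modular forms of singular weight that are Eisenstein series on the boundary. Kiefer proved that it is bijective if the lattice splits two hyperbolic planes. We determine its kernel and cokernel for every even lattice of signature $(2,l)$ and Witt rank $2$ with $l\geq 4$ even. Both can be non-zero. The missing forms are lifts twisted by quadratic characters, and for $l\geq 6$ all relations come from the primes at which the lattice splits no hyperbolic plane.
\end{abstract}

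\maketitle
\tableofcontents

\section{Introduction}

Let $(L,q)$ be an even lattice of signature $(2,l)$ and Witt rank $2$, where $l\geq4$ is even, and let $\Gamma(L)\subseteq O^+(L)$ be its discriminant kernel. A non-constant holomorphic modular form for $\Gamma(L)$ has weight at least $\kappa=\frac l2-1$, the singular weight. Write $\ME(\Gamma(L))$ for the space of forms of this weight whose restrictions to the $1$-dimensional boundary components are Eisenstein series, and $\Inv(L)$ for the space of invariants of the Weil representation on $\IC[L'/L]$. The additive lift of \cite[Theorem 14.3]{Bor} is a linear map
$$\Phi_L:\Inv(L)\to\ME(\Gamma(L)).$$

Kiefer \cite[Corollary 1.6]{Kie} showed that $\Phi_L$ is an isomorphism if $L$ splits two hyperbolic planes. For other lattices he characterizes the image by a condition on the values at the $0$-dimensional cusps and gives a sufficient condition for injectivity \cite[Corollary 9.7, Proposition 8.7]{Kie}. This leaves open what the kernel is, which forms lie outside the image, and how large $\ME(\Gamma(L))$ is. The level $2$ subgroup of the unimodular lattice of signature $(2,10)$ had been studied in \cite{FSM}. For unimodular lattices, where $\ME$ is a line, M\"uller and Scheithauer \cite{MS26} have recently described the remaining forms of singular weight by means of Arthur's multiplicity formula. Those forms are cuspidal on the boundary and will not be considered here.

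In this paper we determine $\ME(\Gamma(L))$ and the kernel of $\Phi_L$ with no splitting assumption on $L$.

To state the results, put $L_p=L\otimes\IZ_p$ and let $K_p$ be the kernel of $O(L_p)\to O(L_p'/L_p)$. A \emph{spinor character} of $L_p$ is a character $\eta_p$ of $K_p$ that factors through determinant and spinor norm. Its \emph{conductor} is the least power $d_p\geq1$ of $p$ such that $\eta_p$ factors through the action on $L_p'/d_pL_p$. It divides $p$ if $p$ is odd and $8$ if $p=2$. A spinor character of $L$ is a product $\eta=\prod_p\eta_p$ with almost all factors trivial. For $d=\prod_p d_p$, the group $L'/dL$ with the form $q/d$ is the discriminant form of the rescaled lattice $L(d)$. We define the space of \emph{twisted invariants}
$$\Inv_\eta(L)=\Big\{\frakv\in\Inv(L(d))\ \Big|\ k\frakv=\eta(k)\frakv\text{ for all }k\in\prod_pK_p\Big\}=\bigotimes_p\Inv_{\eta_p}(L_p)$$
and write $\Phi$ for the restriction of $\Phi_{L(d)}$ to it. For $\eta=1$ this is $\Phi_L$.

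\begin{thm}[see Theorem \ref{thm:main}]\label{thm:introMain}
Let $l\geq6$. Then
$$\ME(\Gamma(L))=\bigoplus_\eta\Phi(\Inv_\eta(L)),$$
where $\eta$ runs through the spinor characters that are trivial on $\Gamma(L)$. There are explicit subspaces $\calN(L_p)\subseteq\Inv(L_p)$ such that $\Phi$ induces an isomorphism
$$\bigotimes_{\eta_p=1}\Inv(L_p)/\calN(L_p)\ \otimes\ \bigotimes_{\eta_p\neq1}\Inv_{\eta_p}(L_p)\ \longrightarrow\ \Phi(\Inv_\eta(L)).$$
\end{thm}

The local factors are governed by the quadratic space $\oL_p$ over $\IF_p$ obtained from $L/pL$ by dividing out the radical of $q$. Unless $p=2$ and $\dim\oL_p$ is odd, we can write $L_p=L_0\oplus L_1(p)$ with $L_0$ unimodular and $L_1$ even, and then $\oL_p=L_0/pL_0$. For a representation $\tau$ of $\SL_2(\IF_p)$ put
$$m(\tau)=\dim\big(\tau\otimes\IC[L_1'/L_1]\big)^{\SL_2(\IZ_p)}.$$
We write $U$ for the hyperbolic plane, $\langle a\rangle$ for the form $ax^2$ and $\St$ for the Steinberg representation. For odd $p$, let $\varepsilon\in\IF_p^\times$ be a non-square, let $\omega_a^\pm$ be the even and the odd part of the Weil representation of $\langle a\rangle$, and let $\eta_b$ be the spinor character with value $\big(\frac{bq(v)}{p}\big)$ on the reflection in a vector $v\in L_p$ of unit norm.

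\begin{thm}[see Theorem \ref{thm:kernelExplicit} and Propositions \ref{prop:twisted}, \ref{prop:twistedOdd}]\label{thm:introTable}
For odd $p$ the local factors have the following dimensions. Characters $\eta\ne1$ that are not listed do not occur.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l}
$\oL_p$ & $\dim\calN(L_p)$ & $\eta\colon\ \dim\Inv_\eta(L_p)$\\ \hline
$0$ & $m(\St)$ & \\
$\langle a\rangle$ & $m(\omega^+_{\varepsilon a})$ & $\det\colon\ m(\omega_a^-)$\\
anisotropic plane & $m(1)$ & $\eta_b\colon\ m(\omega^-_{-\varepsilon b})\quad(b=1,\varepsilon)$\\
$U$ & $0$ & $\det\colon\ m(1),\qquad\eta_b\colon\ m(\omega^+_{-b})\quad(b=1,\varepsilon)$\\
$U\oplus\langle a\rangle$ & $0$ & $\eta_a\colon\ m(1)$\\
dimension $\geq4$ & $0$ &
\end{tabular}
\end{center}
For $p=2$ the last row remains valid. So does the middle column, except that the entry for $\langle a\rangle$ is replaced by Theorem \ref{thm:kernelExplicit} (iii).
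\end{thm}

Proposition \ref{prop:nonvanishing} decides from the Jordan decomposition which entries of the table vanish for odd $p$. For $p=2$ the twisted factors are eigenspaces in $\Inv(L_2(d))$ with $d\mid 8$. We have not reduced these to a table.

\begin{cor}[see Corollary \ref{cor:criteria}]
Let $l\geq6$. The lift $\Phi_L$ is injective if and only if $\Inv(L)=0$ or all $\calN(L_p)$ vanish. It is surjective if and only if $\Inv_\eta(L)=0$ for every $\eta\neq1$ that is trivial on $\Gamma(L)$. In particular, it is bijective if $\dim\oL_p\geq4$ for all $p$.
\end{cor}

Both properties already fail at prime level. For $L=U(2)\oplus U(2)\oplus D_4(-1)$ the kernel is $1$-dimensional. For $L=U\oplus A_2(-1)\oplus U(3)\oplus E_8(-3)$ the cokernel is $1$-dimensional, so the bound $4$ cannot be lowered to $3$.

For $l=4$ the twisted lifts still span, but there is one more family of relations.

\begin{thm}[see Theorem \ref{thm:main}]
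Let $l=4$. The direct sum over $\eta$ of the tensor products in Theorem \ref{thm:introMain} carries a natural involution. The lift vanishes on its $(-1)$-eigenspace and maps its $(+1)$-eigenspace isomorphically onto $\ME(\Gamma(L))$.
\end{thm}

The lift factors through the $\SL_2$-coinvariants $\bigotimes_p\Pi_p$ of the space of Schwartz functions, and Kiefer's computation of the adjoint lift shows that every form arises if all levels are allowed. The work lies in controlling the level. We prove that
$$0\to\calN(L_p)\to\Inv(L_p)\to\Pi_p^{K_p}\to0$$
is exact for every even $p$-adic lattice, and we compute $\calN(L_p)$ in the Iwahori--Hecke algebra.

Several ingredients have precedents. The representation $\Pi_p$ is the familiar stable range theta lift of the trivial representation, see \cite{Li}. Its vectors fixed by principal congruence subgroups of split groups were studied in \cite{Sav}. Exactness on the right is in the spirit of the lattice model results of Howe and Waldspurger \cite{MVW}, \cite{Wal}. Twisting theta functions by quadratic characters on $L'/dL$ is well known in rank $3$, see \cite{GKZ}, \cite{BO}. Kernels of theta lifts of cusp forms for lattices splitting $U(N)$ are studied in \cite{Bru}.

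\section{The Weil Representation}

Write $e(x)=e^{2\pi ix}$ and $q(x)=(x,x)/2$. Up to the end of Section \ref{sec:twisted} we fix a prime $p$ and omit it from the notation. Thus $V$ is a quadratic space over $\IQ_p$ of dimension $2n=2\kappa+4\geq6$ and Witt index at least $2$, and $L\subseteq V$ is an even lattice. Let $\chi$ be the quadratic character of $\IQ_p^\times$ attached to $(-1)^n\det V$, and let $\psi$ be the character of $\IQ_p$ that agrees with $e$ on $\IZ[1/p]$.

Let $S$ be the space of locally constant, compactly supported functions on $V$. The group $O(V)$ acts on $S$ by $g\phi(x)=\phi(g^{-1}x)$. This commutes with the Weil representation of $H=\SL_2(\IQ_p)$, for which
$$\begin{pmatrix}1&b\\0&1\end{pmatrix}\phi(x)=\psi(bq(x))\phi(x),\qquad\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\phi(x)=\chi(t)|t|^n\phi(tx).$$
We view $\IC[L'/L]$ as the space of $L$-periodic functions supported on $L'$. It is stable under $H_0=\SL_2(\IZ_p)$, which acts by the usual finite Weil representation, and $\Inv(L)=\IC[L'/L]^{H_0}$.

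\begin{defn}
Let $\Pi=S/\langle h\phi-\phi\mid h\in H,\ \phi\in S\rangle$ be the space of coinvariants, and let $\calN(L)$ be the kernel of $\Inv(L)\to\Pi$.
\end{defn}

Replacing $q$ by $q/c$ composes the Weil representation with conjugation by $\diag(c^{-1},1)$, so it does not change $\Pi$. We always realize $L(d)$ as $(dL,q/d)$, whose dual lattice is $L'$. For the form $q/p$ the group $\SL_2(\IZ_p)$ acts through
$$H_1=\diag(p^{-1},1)\,H_0\,\diag(p,1).$$
The groups $H_0$ and $H_1$ generate $H$, and $I=H_0\cap H_1$ has index $p+1$ in both.

We recall some classical facts. The Weil representation of $U(N)$ is the permutation representation on $(\IZ/N\IZ)^2$, via a partial Fourier transform. A non-degenerate quadratic space over $\IF_p$ is regarded as a discriminant form by dividing $q$ by $p$. Inducing the trivial character from a Borel subgroup to $\SL_2(\IF_p)$ gives $1\oplus\St$. For odd $p$, inducing the Legendre symbol gives $\omega_1^+\oplus\omega_\varepsilon^+$. The representation $\omega_a^\pm$ is irreducible of dimension $(p\pm1)/2$ and dual to $\omega_{-a}^\pm$. In every irreducible representation other than $1$ and the $\omega_a^\pm$, all primitive $p$-th roots of unity are eigenvalues of $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

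The following is part of the main theorem of \cite{MS22}. We use it only for the vanishing criteria in Proposition \ref{prop:nonvanishing} and Corollary \ref{cor:criteria}.

\begin{thm}[\cite{MS22}]\label{thm:MS}
Let $D$ be a discriminant form of $p$-power order and even signature. The invariants in $\IC[D]$ are spanned by the invariants in the subspaces $\IC[X^\perp/X]$, where $X\subseteq D$ runs through the isotropic subgroups such that $X^\perp/X$ is generated by four elements and, for odd $p$, is killed by $p$.
\end{thm}

\section{Discriminant Kernels}

We normalize the spinor norm by $\sn(r_v)=-q(v)$, where $r_v$ is the reflection in $v$. Put $\nu=(\det,\sn)$ and $\Omega=\ker\nu\subseteq O(V)$. For $d\in\IZ_p\setminus\{0\}$ let
$$K(d)=\{g\in O(V)\mid(g-1)L'\subseteq dL\},\qquad K=K(1).$$
Thus $K(d)$ is the discriminant kernel of $L(d)$, and it is normal in $K$. Finally let
$$\Lambda=\{x\in L\mid q(x)\in p\IZ_p,\ (x,L)\subseteq p\IZ_p\},\qquad\oL=L/\Lambda.$$
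We have $\Lambda\subseteq L\subseteq p\Lambda'\subseteq L'$. By Hensel's lemma, $\oL$ is isotropic if and only if $L$ splits a hyperbolic plane. Otherwise $\dim\oL\leq2$.

\begin{lem}\label{lem:spinor}
\begin{enumerate}
\item[(i)] The spinor norms of elements of $K$ are represented by units.
\item[(ii)] We have $K(p)\subseteq\Omega$ if $p$ is odd, and $K(8)\subseteq\Omega$ if $p=2$.
\item[(iii)] If $\dim\oL\geq4$, then the stabilizer in $K$ of any $x\in V$ has the same image under $\nu$ as $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $L$ into an even unimodular lattice $M$. Elements of $K$ extend by the identity on $L^\perp$ to elements of $O(M)$, and these have unit spinor norm. This gives (i). An element $g$ as in (ii) is the square of $\exp(\frac12\log g)\in O(V)$.

In (iii) the bilinear form on $L$ has rank at least $4$ modulo $p$, so on $L\cap x^\perp$ it has rank at least $2$ modulo $p$. Hence $L\cap x^\perp$ contains a unimodular plane, on which $q$ represents every unit. The corresponding reflections lie in $K$ and fix $x$, and we conclude by (i).
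\end{proof}

The next lemma is a variant of Kneser's form of Witt's theorem over local rings \cite[\S4]{Kne}. We give a direct proof using Wall's parametrization of isometries \cite{Wall}.

\begin{lem}\label{lem:witt}
If $\lambda,\mu\in L'$ are primitive isotropic vectors with $\lambda\equiv\mu\bmod L$, then $\mu\in K\lambda$.
\end{lem}

\begin{proof}
The vector $h=\lambda-\mu\in L$ satisfies $q(h)=(\lambda,h)$. If $q(h)$ is a unit, then $r_h\in K$ maps $\lambda$ to $\mu$. Otherwise choose $y\in L$ such that $(\lambda,y)$ and $(\mu,y)$ are units. This is possible since $L/pL$ is not a union of two hyperplanes. The linear system
$$\begin{pmatrix}q(h)&-(\mu,y)\\(\lambda,y)&q(y)\end{pmatrix}\begin{pmatrix}c_1\\c_2\end{pmatrix}=\begin{pmatrix}(x,h)\\(x,y)\end{pmatrix}$$
has unit determinant. For $x\in V$ let $w=c_1h+c_2y$ be given by its solution and put $gx=x-w$. Multiplying the system by $(c_1,c_2)$ from the left gives $q(w)=(x,w)$, so $g$ is an isometry. If $x\in L'$ then $w\in L$, so $g\in K$. For $x=\lambda$ the solution is $(1,0)$, so $g\lambda=\mu$.
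\end{proof}

\begin{defn}
A class in $L'/L$ is \emph{visible} if it contains a primitive isotropic vector of $L'$.
\end{defn}

\begin{lem}\label{lem:visible}
Let $y\in L'$ with $q(y)\in\IZ_p$. The class of $y$ is visible in each of the following cases:
\begin{enumerate}
\item[(i)] $y$ is primitive and $q(y)\in p\IZ_p$;
\item[(ii)] $y\notin p\Lambda'$;
\item[(iii)] $\oL$ is isotropic.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i) take $h\in L$ with $(y,h)=1$. Then $q(y+th)=q(y)+t+t^2q(h)$ has a zero $t\in p\IZ_p$, and $y+th$ is primitive. In case (ii) we can take such an $h$ in $\Lambda$, and (i) applies to $y-q(y)h$. In case (iii), $L$ splits a hyperbolic plane with standard basis $u_1,u_2$. We may assume that $y$ is orthogonal to it and take $y+u_1-q(y)u_2$.
\end{proof}

\section{Coinvariants of the Weil Representation}

Let $C\subseteq V$ be the cone $q=0$. Let $\mathcal I$ be the space of locally constant functions $\varphi$ on $C\setminus\{0\}$ with $\varphi(t\lambda)=\chi(t)|t|^{-n}\varphi(\lambda)$ for $t\in\IQ_p^\times$. We give $\IZ_p^\times$ volume $1$.

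\begin{lem}\label{lem:cone}
The map
$$S\to\mathcal I,\qquad\phi\mapsto\Big(\lambda\mapsto\int_{\IQ_p^\times}\phi(t\lambda)\chi(t)|t|^n\,\mathrm d^\times t\Big)$$
is surjective, and $S\to\Pi$ factors through it.
\end{lem}

\begin{proof}
Restriction to $C$ identifies the coinvariants of the upper unipotent subgroup with $C_c^\infty(C)$. The diagonal torus acts on $C_c^\infty(C)/C_c^\infty(C\setminus\{0\})$ by a non-trivial character, so $C_c^\infty(C\setminus\{0\})$ surjects onto the torus coinvariants of $C_c^\infty(C)$. The integral identifies the torus coinvariants of $C_c^\infty(C\setminus\{0\})$ with $\mathcal I$. Hence $\mathcal I$ is the space of coinvariants of $S$ under the upper triangular subgroup.
\end{proof}

\begin{prop}\label{prop:localSurjective}
The image of $\Inv(L)$ in $\Pi$ is $\Pi^K$.
\end{prop}

\begin{proof}
The image is fixed by $K$. Since $K$ is compact, every element of $\Pi^K$ comes from some $\varphi\in\mathcal I^K$. By Lemma \ref{lem:witt} there is a function $\tilde\varphi$ on $L'/L$, supported on the visible classes, with $\tilde\varphi(\lambda)=\varphi(\lambda)$ for all primitive isotropic $\lambda\in L'$. Define $\phi\in\IC[L'/L]$ by
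$$\phi(x)=\tilde\varphi(x)-\chi(p)p^{-n}\tilde\varphi(px)\qquad(x\in L').$$
For primitive isotropic $\lambda$ the integral in Lemma \ref{lem:cone} is the telescoping series $\sum_{j\geq0}\chi(p)^jp^{-nj}\phi(p^j\lambda)=\varphi(\lambda)$. Thus $\phi$ maps to $\varphi$. Its average over $H_0$ lies in $\Inv(L)$ and has the same image in $\Pi$.
\end{proof}

Write $V=U\oplus V_1$ and $V_1=U\oplus V_0$. Let $N\cong V_1$ be the group of Eichler transformations attached to an isotropic vector of the first plane. For $\mu\in V_1$ let $\Pi_{N,\mu}$ be the largest quotient of $\Pi$ on which $v\in N$ acts by $\psi((\mu,v))$. The following facts are standard, and we include the short argument.

\begin{prop}\label{prop:irreducible}
For isotropic $\mu\neq0$ the space $\Pi_{N,\mu}$ is a line, on which the stabilizer of $\mu$ in $O(V_1)$ acts trivially. The representation $\Pi$ of $O(V)$ is irreducible.
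\end{prop}

\begin{proof}
In the mixed model \cite[Chapitre 2]{MVW}, $S$ is the space of Schwartz functions on $\IQ_p^2\times V_1$. The group $H$ acts linearly on $\IQ_p^2$ and by the Weil representation in the second variable. The group $N$ acts trivially on the fibre over $0$, and by the characters $\psi((x,\cdot))$, $x\in V_1$, on the fibre over a non-zero point fixed by the upper unipotent subgroup. For $\mu\neq0$ it follows that $S_{N,\mu}$ is compactly induced from the character $b\mapsto\psi(bq(\mu))$ of that subgroup, with trivial action of the stabilizer of $\mu$. Its $H$-coinvariants form a line if $q(\mu)=0$ and vanish otherwise.

In terms of normalized induction, $\mathcal I$ is induced from the character $\chi|\cdot|\otimes1$ of $\mathrm{GL}_1\times O(V_1)$. It has finite length, and the exponents in its cuspidal support have absolute value at most $n-2$. A character of $O(V)$ has the exponent $n-1$, so it is not a subquotient of $\Pi$. The conjugates of $N$ generate $\Omega$, so $N$ acts non-trivially on each irreducible subquotient of $\Pi$. Each of them therefore contributes to $\Pi_{N,\mu}$ for some isotropic $\mu\ne0$, and then for all such $\mu$ by Witt's theorem. By exactness of the twisted Jacquet functor there is only one.
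\end{proof}

Suppose that $n=3$, and choose a value $a\neq0$ of $q$ on $V_0$. Let $\xi$ be the character of $O(V)$ with $\xi(r_v)=\chi(q(v)/a)$. The non-zero values of $q/a$ on $V_0$ form the kernel of $\chi$, so $\ker\xi=O(V_0)\Omega$.

\begin{lem}\label{lem:involution}
Let $n=3$ and let $\mu\in V_1\setminus\{0\}$ be isotropic. There is a unique linear map $J:\Pi\to\Pi$ with $Jg=\xi(g)gJ$ for all $g\in O(V)$ that induces the identity on $\Pi_{N,\mu}$. It satisfies $J^2=1$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:irreducible} and Schur's lemma it suffices to show $\Pi\otimes\xi\cong\Pi$. We may assume $\chi\neq1$. Let $\pi$ be the tempered representation of $\mathrm{GL}_2$ induced from $\chi\otimes1$. By induction in stages, $\mathcal I$ is a quotient of the standard module induced from the representation $\pi|\det|\otimes1$ of $\mathrm{GL}_2\times O(V_0)$. By the Langlands quotient theorem, $\Pi$ is the unique irreducible quotient of this module. On the Levi subgroup $\xi$ equals $(\chi\circ\det)\otimes1$. Since $\pi\otimes\chi\cong\pi$, the standard module is isomorphic to its twist by $\xi$.
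\end{proof}

\section{Relations Between Invariant Vectors}

The lattice $(\Lambda,q/p)$ is even. It is a Watson transform of $L$, see \cite{Wat}. Its discriminant form is $\tilde D=p\Lambda'/\Lambda$, and $\IC[\tilde D]\subseteq S$ is stable under $H_1$. Hence
$$W=\IC[L'/L]\cap\IC[\tilde D]=\IC[p\Lambda'/L]$$
is stable under $I$. Let $e_0,e_1,e_I$ be the averaging operators of $H_0,H_1,I$.

\begin{thm}\label{thm:kernel}
The operator $e_0$ is an $O(L)$-equivariant isomorphism
$$\{\beta\in W^I\mid e_1\beta=0\}\to\calN(L).$$
If $\oL$ is isotropic, then $\calN(L)=0$.
\end{thm}

\begin{proof}
The vectors $e_0\beta$, $\beta$ and $e_1\beta$ have the same image in $\Pi$, so the map is well defined.

On $S^I$ the operator $T_i=(p+1)e_i-1$ is the Hecke operator of the double coset $H_i\setminus I$. The product $T_0T_1$ is the Hecke operator of
$$I\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix}I=\bigsqcup_{b\bmod p^2}\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix}I.$$
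Functions in $S^I$ are supported on the set where $q(x)\in\IZ_p$, and on this set
$$T_0T_1\phi(x)=c\,\phi(px),\qquad c=\chi(p)p^{-\kappa}.$$
Let $\beta\in S^I$ with $e_1\beta=0$ and put $f=(p+1)e_0\beta$. Then $T_1\beta=-\beta$, so $f=\beta+T_0\beta=\beta-T_0T_1\beta$. As $|c|<1$, we can solve for $\beta$ and obtain
\begin{equation}\label{eq:series}
\beta(x)=\sum_{j\geq0}c^jf(p^jx)\qquad\text{if }q(x)\in\IZ_p.
\end{equation}
This proves injectivity.

Now let $f\in\calN(L)$. Since $H_0$ and $H_1$ generate $H$, we have $f=(1-e_0)\phi_0+(1-e_1)\phi_1$ with $\phi_i\in S$. Applying $e_0=e_0e_I$ gives $f=e_0(1-e_1)e_I\phi_1$. Hence $f=(p+1)e_0\beta$ for some $\beta\in S^I$ with $e_1\beta=0$, and it remains to show $\beta\in W$.

By \eqref{eq:series} the restriction of $\beta$ to $L'$ is $L$-periodic. If $y\in L'$ is primitive, $k\geq1$ and $q(p^{-k}y)\in\IZ_p$, then \eqref{eq:series} also gives
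\begin{equation}\label{eq:ray}
\beta(p^{-k}y)=c^k\beta(y).
\end{equation}
For isotropic $y$ this holds for all $k$. Since $\beta$ has compact support, it vanishes on every visible class. By Lemma \ref{lem:visible} (i) the right hand side of \eqref{eq:ray} is then always zero, so $\beta$ is supported on $L'$. By Lemma \ref{lem:visible} (ii) it is supported on $p\Lambda'$, that is, $\beta\in W$. If $\oL$ is isotropic, then $\beta=0$ by Lemma \ref{lem:visible} (iii).
\end{proof}

If $p$ is odd or $\dim\oL$ is even, we write $L=L_0\oplus P$ with $L_0$ unimodular and $q(P)\subseteq p\IZ_p$. The lattice $L_1=(P,q/p)$ has the discriminant form $D_1=pP'/P$, and $\tilde D=\oL\oplus D_1$. We identify $H_1$ with $\SL_2(\IZ_p)$.

\begin{thm}\label{thm:kernelExplicit}
If $\oL$ is anisotropic, then $\calN(L)\cong R^{\SL_2(\IZ_p)}$ for the following representation $R$.
\begin{enumerate}
\item[(i)] If $\oL=0$, then $R=\St\otimes\IC[D_1]$.
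\item[(ii)] If $\oL=\langle a\rangle$ and $p$ is odd, then $R=\omega_{\varepsilon a}^+\otimes\IC[D_1]$.
\item[(iii)] If $p=2$ and $\oL$ is a line, spanned by $u\in L$, then $R=\sgn\otimes\,\IC[\tilde D]^{r_u}$. Here $\sgn$ is the sign character of $\SL_2(\IF_2)\cong S_3$.
\item[(iv)] If $\oL$ is a plane, then $R=\IC[D_1]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be the kernel of the natural map $\Ind_I^{H_1}W\to\IC[\tilde D]$. On $H_1$-invariants this map is a multiple of $e_1:W^I\to\IC[\tilde D]^{H_1}$. So $\calN(L)\cong R^{H_1}$ by Theorem \ref{thm:kernel}.

In cases (i), (ii) and (iv) we have $W=\mathbf 1\otimes\IC[D_1]$, where $\mathbf 1$ is the constant function on $\oL$. Thus $R=R_0\otimes\IC[D_1]$, where $R_0$ is the kernel of $\Ind_I^{H_1}\IC\mathbf 1\to\IC[\oL]$. The induced representation is $1\oplus\St$ in cases (i) and (iv), and $\omega_a^+\oplus\omega_{\varepsilon a}^+$ in case (ii). Its image is spanned by the functions $e(tq/p)$, $t\in\IF_p$, and the delta function at $0$. As $\oL$ is anisotropic, the image consists of all functions that depend only on $q$. It is a line in case (i), equals $\omega_a^+$ in case (ii), and has dimension $p$ in case (iv). This determines $R_0$.

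In case (iii) the class of $u$ in $\tilde D$ has order $2$ and norm $\frac12$. Define commuting involutions of $\IC[\tilde D]$ by $\sigma_1\phi(x)=\phi(x+u)$ and $\sigma_2\phi(x)=(-1)^{(x,u)}\phi(x)$. The space $W_1=W$ is the fixed space of $\sigma_1$. Its other two translates under $H_1$ are its Fourier transform $W_2$ and $W_3=TW$. They are the fixed spaces of $\sigma_2$ and of $-\sigma_1\sigma_2$. The joint eigenspace $\sigma_1=\sigma_2=-1$ lies in none of the $W_i$, and $r_u$ acts on it by $-1$. The other three joint eigenspaces are the intersections $W_i\cap W_j$, and $r_u$ acts trivially on them. Hence $R\subseteq W_1\oplus W_2\oplus W_3$ is the direct sum of the three antidiagonally embedded spaces $W_i\cap W_j$. Since $H_1$ permutes the $W_i$ through $S_3$, we get $R\cong\sgn\otimes\,\IC[\tilde D]^{r_u}$.
\end{proof}

\section{Twisted Invariant Vectors}\label{sec:twisted}

Let $\eta$ be a spinor character of $L$, that is, a character of $K/(K\cap\Omega)$. Its conductor is the least power $d\geq1$ of $p$ with $\eta(K(d))=1$, which exists by Lemma \ref{lem:spinor} (ii). A superscript $\eta$ denotes the subspace on which $K$ acts by $\eta$, so that $\Inv_\eta(L)=\Inv(L(d))^\eta$.

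\begin{prop}\label{prop:twisted}
For $\eta\neq1$ the map $\Inv_\eta(L)\to\Pi^\eta$ is an isomorphism. Both spaces vanish if $\dim\oL\geq4$.
\end{prop}

\begin{proof}
Proposition \ref{prop:localSurjective} for $L(d)$ gives an exact sequence of $K$-modules
$$0\to\calN(L(d))\to\Inv(L(d))\to\Pi^{K(d)}\to0.$$
Since $p\mid d$, Theorem \ref{thm:kernel} embeds $\calN(L(d))$ into $\IC[pL'/dL]$, on which $K(d/p)$ acts trivially. By the minimality of $d$ we get $\calN(L(d))^\eta=0$, which proves the first claim. If $\dim\oL\geq4$, then $\eta$ is non-trivial on the stabilizer of every vector by Lemma \ref{lem:spinor} (iii), so $S^\eta=0$.
\end{proof}

From now until the end of the section $p$ is odd. The kernel of $K\to O(\oL)$ acts trivially on $L/\Lambda$ and on $\Lambda/pL$, so it is a pro-$p$ group. The group $O(\oL)$ is generated by reflections, which lift to $K$. We may therefore regard spinor characters as characters of $O(\oL)$. They are the restrictions of $1,\det,\eta_1,\eta_\varepsilon$.

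\begin{prop}\label{prop:twistedOdd}
For $\eta\neq1$ we have
$$\Inv_\eta(L)=\big(\IC[\oL]^\eta\otimes\IC[D_1]\big)^{\SL_2(\IZ_p)}.$$
The non-zero representations $\IC[\oL]^\eta$ are those appearing as arguments of $m$ in the last column of Theorem \ref{thm:introTable}.
\end{prop}

\begin{proof}
The conductor is $p$. Let $\phi\in\IC[L'/pL]^\eta$ and $x=x_0+x_1$ with $x_0\in L_0$, $x_1\in P'$. If $v\in L_0$ has unit norm and $w\in P$, then $r_{v+w}\in K$ and $\eta(r_{v+w})=\eta(r_v)$.

First choose $v$ with $\eta(r_v)=-1$. If $x_1\notin pP'$, we can choose $w$ with $(x,v+w)=0$, and hence $\phi(x)=0$. If $x_0\in pL_0$, then $r_v$ fixes the class of $x$, and again $\phi(x)=0$. In the remaining case choose instead $v$ of unit norm such that $(x,v)$ is a unit. Then
$$r_vr_{v+w}x\equiv x-\frac{(x,v)}{q(v)}\,w\pmod{pL}\qquad\text{for all }w\in P.$$
So $\phi$ is supported on $L_0\oplus pP'$ and is $P$-periodic, which means $\phi\in\IC[\oL]\otimes\IC[D_1]$. On this space $K$ acts through $O(\oL)$ on the first factor. The formula follows.

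The space $\IC[\oL]^\eta$ has one basis vector for each $O(\oL)$-orbit whose stabilizers lie in $\ker\eta$. For $\oL=\langle a\rangle$ we get the odd functions, that is, $\omega_a^-$.

Let $\oL$ be a plane. The stabilizer of an anisotropic vector $x$ is generated by $r_y$ with $y\perp x$. Modulo squares, $q(x)q(y)$ equals $-1$ for the hyperbolic plane and $-\varepsilon$ for the anisotropic plane. In the hyperbolic plane the non-zero isotropic vectors form one further orbit, with trivial stabilizer. For $\eta=\det$ only this orbit contributes. It gives a line fixed by $T$, hence the trivial representation. For $\eta=\eta_b$ the anisotropic orbits give each eigenvalue $e(t/p)$ of $T$ once, with $t$ in the square class of $-b$, respectively $-\varepsilon b$. For the anisotropic plane this identifies $\omega^-_{-\varepsilon b}$. For the hyperbolic plane there is also a $T$-fixed line, on which the diagonal torus acts by the Legendre symbol, so we obtain $\omega^+_{-b}$.

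Let $\oL=U\oplus\langle a\rangle$. The stabilizers of $0$ and of anisotropic vectors contain reflections of both square classes. The non-zero isotropic vectors form one orbit, whose stabilizer is generated by a group of order $p$ and a reflection in a vector of norm $a$. Thus only $\eta_a$ occurs, and it occurs on a $T$-fixed line.
\end{proof}

It remains to decide when the numbers $m(\tau)$ vanish. Let $D$ be the discriminant form of $M=\bigoplus_{j\geq1}M_j(p^j)$ with $M_j$ unimodular. Let $w$ be the Witt index of $\bigoplus_{j\text{ even}}\overline M_j$, and define the quadratic space
$$A=U^w\oplus\bigoplus_{j\text{ odd}}\overline M_j$$
over $\IF_p$. Write $A_0$ for its anisotropic kernel.

\begin{prop}\label{prop:nonvanishing}
The space $(\tau\otimes\IC[D])^{\SL_2(\IZ_p)}$ is non-zero
\begin{enumerate}
\item[(i)] for $\tau=1$ if and only if $A$ is zero or isotropic;
\item[(ii)] for $\tau=\St$ if and only if $\dim A\geq2$;
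\item[(iii)] for $\tau=\omega_b^+$ if and only if $A$ is isotropic or $A\cong\langle-b\rangle$;
\item[(iv)] for $\tau=\omega_b^-$ if and only if $A$ has Witt index at least $2$ or $A_0$ represents $-b$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that the same irreducible representations of $\SL_2(\IF_p)$ occur in $\IC[D]$ and in $\IC[A]$. Let $B=U\oplus U$ over $\IF_p$. Then $\IC[B]$ contains the regular representation. So every subrepresentation of $\IC[D]$ that factors through $\SL_2(\IF_p)$ lies in the span of the functions $\frakv(\cdot,y)$, with $\frakv\in\IC[D\oplus B]$ invariant and $y\in B$. By Theorem \ref{thm:MS} we may assume $\frakv\in\IC[X^\perp/X]$ with $pX^\perp\subseteq X$. Put $Y=X\cap D$. Its orthogonal complement $Y^\perp$ in $D$ is the projection of $X^\perp$. Hence $pY^\perp\subseteq Y$ and $\frakv(\cdot,y)\in\IC[Y^\perp/Y]$.

The form $Y^\perp/Y$ belongs to an overlattice $Q_0\oplus Q_1(p)$ of $M$ with $Q_i$ unimodular. By Springer's theorem, $\overline Q_0$ is Witt equivalent to $\bigoplus_{j\text{ even}}\overline M_j$ and $\overline Q_1$ is Witt equivalent to $A$. Comparing ranks gives $\dim\overline Q_1\leq\dim A$, so $\IC[Y^\perp/Y]$ embeds into $\IC[A]$. Conversely, $A$ itself belongs to an overlattice of $M$. Indeed, first enlarge $M_j(p^j)$ to $M_j(p)$ for odd $j$ and to $M_j(p^2)$ for even $j$. In the part of scale $p^2$, then enlarge $U(p^2)^w$ to $U(p)^w$ and its complement to a unimodular lattice.

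We now decide whether the dual of $\tau$ occurs in $\IC[A]$. If the Witt index is at least $2$, every representation occurs. If it is $1$, then
$$\IC[A]=\IC[A_0]\oplus\Ind_{\langle T\rangle}^{\SL_2(\IF_p)}\IC[A_0],$$
and the constituents are the representations that share an eigenvalue of $T$ with $\IC[A_0]$. The cases $\dim A\leq1$ are clear. For an anisotropic plane, $\IC[A]$ contains $\St$ and both representations $\omega_b^-$, by the proofs of Theorem \ref{thm:kernelExplicit} and Proposition \ref{prop:twistedOdd}. It has only one $T$-fixed line, so it contains neither $1$ nor any $\omega_b^+$.
\end{proof}

\section{Lifting to Orthogonal Modular Forms}

We return to the global setting of the introduction, put $V=L\otimes\IQ$, and attach the index $p$ to the local objects. Let $\IA_f$ be the ring of finite adeles and
$$S=\bigotimes_p\nolimits'S_p,\qquad\Pi=\bigotimes_p\nolimits'\Pi_p,\qquad K=\prod_pK_p.$$
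Then $\Pi$ is the space of $\SL_2(\IA_f)$-coinvariants of $S$. It is an irreducible representation of $O(V)(\IA_f)$ by Proposition \ref{prop:irreducible}. We write $\Omega(\IQ)$ and $\Omega(\IA_f)$ for the kernels of $\nu$ in the rational and the adelic group. The first is dense in the second, by strong approximation for the spin group.

The group $O^+(V)$ consists of the elements of positive spinor norm, and $\Gamma(L)=O^+(V)\cap K$. By Lemma \ref{lem:spinor} (i) the spinor norm is trivial on $\Gamma(L)$. So the subgroup $S\Gamma(L)$ of elements of determinant $1$ equals $\Omega(\IQ)\cap K$ and is dense in $\Omega(\IA_f)\cap K$.

\begin{rem}\label{rem:eta}
Strong approximation also shows that $\Gamma(L)\neq S\Gamma(L)$ if and only if every $K_p$ contains an element $k_p$ with $\nu(k_p)=(-1,1)$. In this case a spinor character $\eta$ is trivial on $\Gamma(L)$ if and only if $\prod_p\eta_p(k_p)=1$. Otherwise all spinor characters are trivial on $\Gamma(L)$.
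\end{rem}

We regard modular forms as homogeneous functions of degree $-\kappa$ on a component of $\{Z\in V\otimes\IC\mid(Z,Z)=0,\ (Z,\overline Z)>0\}$. Let $\lambda_Z$ and $\lambda_{Z^\perp}$ be the projections of $\lambda$ to the positive plane defined by $Z$ and to its complement. For $\phi\in S$ and $\tau$ in the upper half-plane put
$$\theta_\phi(\tau,Z)=\operatorname{Im}(\tau)^{l/2}\sum_{\lambda\in V}\phi(\lambda)\frac{(\lambda,\overline Z)^\kappa}{(Z,\overline Z)^\kappa}\,e\big(-\overline\tau q(\lambda_Z)-\tau q(\lambda_{Z^\perp})\big).$$
The theta transformation formula reads $\theta_{\gamma\phi}(\gamma\tau,Z)=\theta_\phi(\tau,Z)$ for $\gamma\in\SL_2(\IQ)$. The term $\lambda=0$ vanishes, so $\theta_\phi$ decreases rapidly at all cusps. Let $\Phi(\phi)(Z)$ be its mean value on a modular curve of sufficiently high level. This mean value is invariant under $\SL_2(\IQ)$, which is dense in $\SL_2(\IA_f)$. Thus $\Phi$ is an $O^+(V)$-equivariant map on $\Pi$.

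For every even lattice $M\subseteq V$, the restriction of $\Phi$ to $\Inv(M)$ is $\Phi_M$ up to a non-zero constant. The same holds for the lattices $L(d)$, because replacing $q$ by $q/d$ replaces $\tau$ by $\tau/d$ and multiplies $\theta_\phi$ by a constant. Every element of $\Pi$ comes from some $\Inv(M)$.

We use the following known results. Here $a_F(\lambda)$ is the value of $F$ at the $0$-dimensional cusp given by the isotropic vector $\lambda$.

\begin{thm}[{\cite[Theorem 14.3]{Bor}, \cite[Remark 4.6, Theorem 8.10, Lemma 9.1, Theorem 9.3, Corollary 9.6]{Kie}}]\label{thm:known}
Let $M$ be an even lattice of signature $(2,l)$ and Witt rank $2$.
\begin{enumerate}
\item[(i)] For $\frakv\in\Inv(M)$ the lift $\Phi_M(\frakv)$ lies in $\ME(\Gamma(M))$. Its Fourier expansions are supported on isotropic vectors in the closed positive cone. Suppose that $M=U(N)\oplus P$ and that $z$ is a standard basis vector of $U(N)$. If such an isotropic vector $\mu\in P'$ is primitive, its coefficient at the cusp $z$ is $\sum_{b\bmod N}e(b/N)\frakv(\mu+bz/N)$.
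\item[(ii)] Forms of singular weight are square-integrable. If such a form $F$ for $\Gamma(M)$ is orthogonal to the image of $\Phi_M$, then $\sum_\lambda C(\lambda)a_F(\lambda)=0$ for each class in $M'/M$. Here $\lambda$ runs through the $\Gamma(M)$-orbits of primitive isotropic vectors of $M'$ in that class, and the constants $C(\lambda)$ are positive.
\item[(iii)] A form $F\in\ME(\Gamma(M))$ with $a_F=0$ vanishes.
\end{enumerate}
\end{thm}

The next proposition adapts the proof of \cite[Corollary 9.7]{Kie}.

\begin{prop}\label{prop:globalSurjective}
For $\Gamma=\Gamma(L)$ and $\Gamma=S\Gamma(L)$ we have $\ME(\Gamma)=\Phi(\Pi^\Gamma)$.
\end{prop}

\begin{proof}
Put $d=8|L'/L|$. We claim that primitive isotropic vectors $\lambda,\mu\in L'$ with $\lambda\equiv\mu\bmod dL$ are equivalent under $S\Gamma(L)$. By Lemma \ref{lem:witt} for $L(d)$, they are equivalent under $K_p(d)$ for all $p$. Lemma \ref{lem:spinor} (ii) for $p\mid d$ and (iii) for $p\nmid d$ then give $\mu=k\lambda$ with $k\in K\cap\Omega(\IA_f)$.

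The space $\lambda^\perp/\lambda$ is isotropic, so $\nu$ is surjective on the stabilizer of $\lambda$ in $O(V)$. By Witt's theorem there is $\gamma\in\Omega(\IQ)$ with $\gamma\lambda=\mu$. Strong approximation holds for the stabilizer of $\lambda$ in the spin group, which is the semidirect product of a vector group and a spin group of signature $(1,l-1)$. Hence we can approximate $\gamma^{-1}k$ by an element $\delta\in\Omega(\IQ)$ fixing $\lambda$, in such a way that $\gamma\delta\in K$. This proves the claim.

By Theorem \ref{thm:known} (i) we have $\Phi(\Pi^\Gamma)\subseteq\ME(\Gamma)$. Let $F$ lie in the orthogonal complement. Averaging over $\Gamma$ shows that $F$ is orthogonal to the image of $\Phi_{L(d)}$. By the claim, all values $a_F(\lambda)$ in any one of the sums of Theorem \ref{thm:known} (ii) for $M=L(d)$ are equal. They therefore vanish, and $F=0$ by Theorem \ref{thm:known} (iii).
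\end{proof}

Fix rational decompositions $V=U\oplus V_1$ and $V_1=U\oplus V_0$. Let $z\neq0$ be an isotropic vector of the first plane, and let $\mu\neq0$ be an isotropic vector of the second plane in the closed positive cone. For $x\in\Pi$ let $\ell(x)$ be the $\mu$-th Fourier coefficient of $\Phi(x)$ at the cusp $z$.

\begin{lem}\label{lem:functional}
The functional $\ell$ is non-zero and invariant under $O(V_0)(\IA_f)$.
\end{lem}

\begin{proof}
Under rational translations, and by density under adelic ones, $\ell$ transforms by the character defined by $\mu$. In the $p$-th variable it therefore factors through the line $(\Pi_p)_{N,\mu}$ of Proposition \ref{prop:irreducible}. This gives the invariance.

Choose an even lattice $P\subseteq V_1$, and let $\mu'$ be the primitive vector of $P'$ that is a positive multiple of $\mu$. Let $m$ be the level of $P$, and let $M=U(m)\oplus P\subseteq V$ with $z$ as a standard basis vector. Consider the function $\phi\in\IC[M'/M]$ that equals $e(-b/m)$ at $\mu'+bz/m$ and vanishes elsewhere. It is the tensor product of the delta function at $\mu'$ with a vector of the permutation basis of the Weil representation of $U(m)$, and the stabilizer of that basis vector is $\Gamma_1(m)$. Hence $\phi$ is fixed by $\Gamma_1(m)$ and orthogonal to its other translates under $\SL_2(\IZ)$.

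So the orthogonal projection $\frakv$ of $\phi$ to $\Inv(M)$ satisfies $\langle\frakv,\phi\rangle\neq0$. By Theorem \ref{thm:known} (i) this number is the $\mu'$-th coefficient of $\Phi_M(\frakv)$. As $\mu'$ and $\mu$ are equivalent under $O^+(V_1)$, we get $\ell\neq0$.
\end{proof}

Suppose that $l=4$, and let $a<0$ be a value of $q$ on $V_0$. The character $\chi$ belongs to an imaginary quadratic field. By Hilbert reciprocity, $\xi=\prod_p\xi_p$ takes the value $\sgn(q(v)/a)$ on a rational reflection $r_v$. So $\xi$ is trivial on $O^+(V)$. The involutions $J_p$ of Lemma \ref{lem:involution} preserve $\ell$. For almost all $p$ they also preserve the line $\Pi_p^{K_p}$, and they act trivially on it because $\ell\neq0$. We obtain an involution $J=\bigotimes_pJ_p$ of $\Pi$, characterized by
\begin{equation}\label{eq:J}
\ell(gJx)=\xi(g)\,\ell(gx)\qquad(g\in O(V)(\IA_f),\ x\in\Pi).
\end{equation}

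\begin{prop}\label{prop:globalInjective}
If $l\geq6$, then $\Phi$ is injective on $\Pi$. If $l=4$, its kernel is the $(-1)$-eigenspace of $J$.
\end{prop}

\begin{proof}
If $\Phi(x)=0$, then $\ell(gx)=0$ for all $g\in O^+(V)$. By strong approximation and Lemma \ref{lem:functional}, the same holds for all $g$ in the group
$$G_0=O(V_0)(\IA_f)\,\Omega(\IA_f)\,O^+(V).$$
For $l\geq6$ the space $V_0$ has dimension at least $4$ and represents all of $\IQ_p^\times$ for every $p$. Thus $G_0=O(V)(\IA_f)$, and $x=0$ because $\Pi$ is irreducible and $\ell\neq0$.

Let $l=4$. The quotient of $O(V)(\IA_f)$ by $O(V_0)(\IA_f)\Omega(\IA_f)$ is $\bigoplus_{\chi_p\neq1}\{\pm1\}$, via the characters $\xi_p$. Every family of signs with product $1$ has the form $(\chi_p(t))_p$ for a positive rational $t$. It is the image of the element $\diag(t,t^{-1})\in O^+(U)$. Hence $G_0=\ker\xi$. If $\Phi(x)=0$, then \eqref{eq:J} gives $\ell(g(x+Jx))=0$ for all $g$, so $Jx=-x$.

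Conversely, if $Jx=-x$, then $\ell(gx)=0$ for all $g\in O^+(V)$. The group $O^+(V_1)$ is transitive on the non-zero rational isotropic vectors of the closed positive cone. So the Fourier expansion of $\Phi(x)$ at $z$ is constant. Since the weight is positive, $\Phi(x)=0$.
\end{proof}

For a spinor character $\eta$ of $L$ put
$$\calA_\eta=\bigotimes_{\eta_p=1}\Inv(L_p)/\calN(L_p)\ \otimes\ \bigotimes_{\eta_p\neq1}\Inv_{\eta_p}(L_p).$$
This is a quotient of $\Inv_\eta(L)$. By Proposition \ref{prop:twisted} it vanishes for all but finitely many $\eta$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be $\Gamma(L)$ or $S\Gamma(L)$, and let $\calA=\bigoplus_\eta\calA_\eta$, where $\eta$ runs through the spinor characters that are trivial on $\Gamma$. The twisted lifts induce a surjection
$$\Phi:\calA\to\ME(\Gamma).$$
\begin{enumerate}
\item[(i)] If $l\geq6$, it is an isomorphism.
\item[(ii)] If $l=4$, then $J$ acts on $\calA$, maps $\calA_\eta$ to $\calA_{\eta\xi}$, and its $(-1)$-eigenspace is the kernel of $\Phi$. If some $\xi_p$ is non-trivial on $O(L_p)$, then $\dim\ME(\Gamma)=\frac12\dim\calA$.
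\end{enumerate}
\end{thm}

\begin{proof}
Since $S\Gamma(L)$ is dense in $K\cap\Omega(\IA_f)$, the space $\Pi^\Gamma$ is the direct sum of the eigenspaces $\bigotimes_p\Pi_p^{\eta_p}$ of $K$ with $\eta$ trivial on $\Gamma$. Propositions \ref{prop:localSurjective} and \ref{prop:twisted} identify these eigenspaces with the $\calA_\eta$. So $\calA=\Pi^\Gamma$, and we apply Propositions \ref{prop:globalSurjective} and \ref{prop:globalInjective}. For the last statement, an element $g\in O(L_p)$ with $\xi_p(g)=-1$ preserves every $\calA_\eta$ and anticommutes with $J$.
\end{proof}

\begin{cor}\label{cor:criteria}
Let $l\geq6$.
\begin{enumerate}
\item[(i)] The kernel of $\Phi_L$ is $\sum_p\calN(L_p)\otimes\bigotimes_{p'\neq p}\Inv(L_{p'})$.
\item[(ii)] The cokernel of $\Phi_L$ is the direct sum of the $\calA_\eta$ with $\eta\neq1$ trivial on $\Gamma(L)$. It vanishes if and only if $\Inv_\eta(L)=0$ for all these $\eta$.
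\item[(iii)] If $\dim\oL_p\geq4$ for all $p$, then $\Phi_L$ is an isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:main} gives the kernel and the cokernel. Part (iii) follows from Theorem \ref{thm:kernel} and Proposition \ref{prop:twisted}. To finish (ii) we have to show that $\Inv(L_p)\neq0$ implies $\calN(L_p)\neq\Inv(L_p)$. By Theorem \ref{thm:MS} there is an even overlattice $M$ of $L_p$ with $\Inv(M)\neq0$ whose discriminant group is generated by four elements. Then $\dim\overline M\geq l-2\geq4$, so $\Inv(M)\subseteq\Inv(L_p)$ injects into $\Pi_p$.
\end{proof}

\begin{cor}\label{cor:squarefree}
Let $l\geq6$ and suppose that $L$ has odd square-free level $N$. Then
$$\dim\ME(S\Gamma(L))=\prod_{p\mid N}\big(\dim\Inv(L_p)+\delta_p\big),$$
where $\delta_p=-1$ if $\oL_p$ is an anisotropic plane, $\delta_p=1$ if $\oL_p$ is a hyperbolic plane or has dimension $3$, and $\delta_p=0$ otherwise.
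\end{cor}

\begin{proof}
For each $p\mid N$ the lattice $L_1$ is unimodular. So $m(1)=1$, and all other numbers $m(\tau)$ in Theorem \ref{thm:introTable} vanish.
\end{proof}

\begin{rem}
We check the two examples of the introduction. For $L=U(2)\oplus U(2)\oplus D_4(-1)$ the space $\oL_2$ is an anisotropic plane and $L_1$ is unimodular. Hence $\dim\ker\Phi_L=1$ by Theorem \ref{thm:kernelExplicit} (iv).

For $L=U\oplus A_2(-1)\oplus U(3)\oplus E_8(-3)$ we have $\oL_3=U\oplus\langle-1\rangle$, and $L_1$ is again unimodular. The only non-trivial character that occurs is $\eta_{-1}$ at the prime $3$. It is the Legendre symbol of the spinor norm, so it is trivial on $\Gamma(L)$. Therefore $\Phi_L$ is injective and its image has codimension $1$.
\end{rem}

\end{document}
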